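\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Simpler Dynamic Data Structures for $k$-Nearest Neighbor Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Berg and Staals showed that $t$ data structures, each answering $k$-nearest
neighbors ($k$-NN) queries in $O(Q(n)+k)$ time, can be queried together in
$O(Q(n)t+k)$ time. From this they derived a fully dynamic $k$-NN data structure
for all distance functions that admit vertical shallow cuttings. We give short,
self-contained proofs of both theorems. For the first, heap selection is
replaced by a fixed ternary merge tree in which each node passes on every second
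value; its cost is given by a single recurrence. For the second, all secondary
data structures become static, and no auxiliary range reporting structure is
needed. Besides the given shallow cutting algorithm, we use only linear-time
selection. The general space bound improves by a factor of $\log\log n$, and the
results for Euclidean, algebraic, and geodesic distances all follow from one
analysis.
\end{abstract}

\section{Introduction}

A $k$-nearest neighbors ($k$-NN) query on a set $S$ of $n$ sites specifies a
point $q$ and an integer $k$, and asks for the $k$ sites closest to $q$, in any
order. We consider the setting in which sites are inserted and deleted. Dynamic
data structures for this problem spread $S$ over a roughly logarithmic number
$t$ of substructures. Any one of them may hold the entire answer, so the obvious
query algorithm takes $k$ sites from each and spends $\Omega(tk)$ time.

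De Berg and Staals~\cite{dBS} reduced this term to $O(k)$. Their main result has
two parts: a general theorem on querying $t$ data structures together, and a
fully dynamic data structure built on it, which answers queries in the Euclidean
plane in $O(\log^2 n/\log\log n+k)$ time. We give simpler proofs of both parts.

\subparagraph{Querying several data structures.}
The algorithm in~\cite{dBS} queries each substructure with doubling values of
$k$. It arranges the answers in a chain of subheaps, and grows these chains
while Frederickson's heap selection algorithm~\cite{Fre} runs on them. Most of
the difficulty lies in that algorithm. Kaplan, Kozma, Zamir, and
Zwick~\cite{KKZZ} gave a much simpler method for selection from heaps and from
sorted lists, which in turn relies on soft heaps~\cite{ChaSoft,KTZ,Bro}. The
shortest earlier proof that we know of therefore has three layers: the reduction
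of~\cite{dBS}, the selection algorithm of~\cite{KKZZ}, and the construction and
analysis of a soft heap.

We replace all three by one merge tree that discards every second value at each
node. This kind of thinning is an old idea. It occurs in the sampling scheme of
Munro and Paterson~\cite{MP}, and it is the mechanism behind soft heaps. The
closest relatives of our tree are the double filling of Kaplan, Tarjan, and
Zwick~\cite{KTZ}, and Brodal's soft sequence heaps and ternary soft
heaps~\cite{Bro}. Our observation is that the tree can be fixed in advance and
placed directly on top of the substructures, where its only task is to decide
how far each of them is read. There are then no insertions or melds, the skipped
values can be forgotten, and there are no corrupted items to keep track of.

\subparagraph{Fully dynamic data structures.}
Chan~\cite{Chan10} obtained polylogarithmic bounds for dynamic nearest neighbor
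searching with hierarchies of shallow cuttings, called towers in~\cite{dBS}.
Kaplan et al.~\cite{KMRSS} and Chan~\cite{Chan20} refined the method. For $k$-NN
queries, Chan~\cite{Chan12} reduced the number of towers to
$O(\log n/\log\log n)$ and stored each conflict list in a secondary structure
that supports deletions. De Berg and Staals completed his query algorithm and
built the secondary structure from shallow cuttings, with periodic rebuilding.
To reach $O(n\log n)$ space in the plane, they add range reporting structures
specific to the distance function. More recently, Wang~\cite{Wang} proposed a
different trade-off, but the arXiv version of that paper reports an error that
invalidates its main result.

We keep Chan's towers, with the pruning rule of Kaplan et al., and prove from
scratch the three facts that we need about them. These facts
(Lemmas~\ref{lem:prune}--\ref{lem:cover}) and the ideas in their proofs are due
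to those authors. We depart from~\cite{dBS} in two ways. First, nothing is ever
deleted from a secondary structure. We rebuild it periodically, as they do, and
a query absorbs the outdated entries by asking for $3k$ entries instead of $k$.
Second, consecutive cuttings in a tower differ by the same slowly growing factor
as consecutive towers. This saves a factor of $\log\log n$ in space, which makes
the range reporting structures and the separate planar analyses unnecessary.

\subparagraph{Organization and results.}
Section~\ref{sec:prelim} states our conventions. Section~\ref{sec:query} proves
the theorem on simultaneous queries, and Section~\ref{sec:insert} records its
consequence for insertion-only data structures. Section~\ref{sec:dynamic} proves
the general fully dynamic theorem and applies it to the three families of
distance functions treated in~\cite{dBS}. The static geodesic data structure
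of~\cite{dBS} is a separate geometric result, which we neither use nor reprove.

\section{Preliminaries}\label{sec:prelim}

We identify a site with its distance function, so that the $k$ nearest sites
become the $k$ lowest functions at $q$. Ties may be broken arbitrarily, and
differently in different queries. A query on a set with fewer than $k$ elements
returns the whole set. We write $E\ge1$ for the time needed to evaluate one
function at one point. The $k$ smallest of $N$ numbers can be selected in $O(N)$
worst-case time~\cite{BFPRT}. Logarithms are to base~$2$ unless indicated.

\subsection{Shallow cuttings}\label{sec:cuttings}

Let $A$ be a set of functions on a common planar domain. The \emph{level} of a
function $f$ in $A$ at $q$ is the number of $f'\in A$ with $f'(q)<f(q)$. A
(vertical) \emph{$k$-shallow cutting} of $A$ is a family of disjoint vertical
prisms, unbounded from below, that cover every point having at most $k$
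functions strictly below it. The \emph{conflict list} of a prism consists of the
functions that meet it, and has length at most $ck$ for a constant $c\ge1$. The
only geometric property that we use is immediate from the definition:
\begin{quote}
(C)\quad If $f\in A$ has level at most $k$ in $A$ at $q$, then $f$ is in the
conflict list of the prism over $q$.
\end{quote}
For $k\ge|A|$ we use the \emph{trivial} cutting, a single prism with conflict
list $A$.

Following~\cite{dBS}, we assume an algorithm that constructs a $k$-shallow
cutting of $n$ functions with at most $S(n,k)=S(n,1)/k$ prisms in $T(n,k)$ time.
This includes the conflict lists, and a structure of linear size that finds the
prism over a point in $Q(n,k)$ time. These bounds are non-decreasing in $n$ and
non-increasing in $k$. We abbreviate
\[
  \sigma=S(n,1)/n \qquad\text{and}\qquad \theta=T(n,1)/n .
\]
As in the analysis in~\cite{dBS}, both ratios are taken to be at least $1$ and
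non-decreasing in $n$. Thus any cutting of a nonempty set $A$ of at most $n$
functions takes $O(\theta|A|)$ time and $O(\sigma|A|)$ space, and its conflict
lists have total length at most $c\sigma|A|$.

\section{Querying several $k$-NN data structures at once}\label{sec:query}

This section proves the following theorem of de Berg and Staals.

\begin{theorem}\label{thm:query}
Let $S_1,\dots,S_t$ be disjoint sets with $n$ sites in total. Suppose that each
$S_i$ is stored in a data structure that answers $k'$-NN queries in
$O(Q(|S_i|)+k'E)$ time, where $Q$ is non-decreasing and $E=O(Q(n))$. Then a
$k$-NN query on $\bigcup_i S_i$ can be answered in $O(Q(n)t+kE)$ time. Nothing
needs to be stored besides the $t$ given data structures.
\end{theorem}

The condition $E=O(Q(n))$ is implicit in~\cite{dBS}, where each structure is
first asked for $Q(n)/E$ sites. Without it, our bound gains a term $tE$, which
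is the cost of consulting every structure once.

\begin{proof}
By adding empty sets, which at most triples $t$, we may assume that $t=3^h$. Let
$s=\lceil k/t\rceil$. Write $d_i(x)$ for the $x$-th smallest distance from the
query point $q$ to a site of $S_i$, with $d_i(x)=\infty$ if $x>|S_i|$.

\subparagraph{Query algorithm.}
Take a complete ternary tree of height $h$ with one leaf for each $S_i$. Every
node produces a non-decreasing sequence of values, one value each time it is
asked.
\begin{itemize}
\item The $x$-th value of leaf $i$ is $d_i(2^{\lceil\log x\rceil}s)$, so its
  sequence begins
  \[ d_i(s),\ d_i(2s),\ d_i(4s),\ d_i(4s),\ d_i(8s),\ \dots \]
  For each new argument, the leaf queries $S_i$ for that many sites. The value
  is the largest distance in the answer, or $\infty$ if too few sites are
  returned. The leaf keeps its latest answer $U_i$.
\item An internal node merges the sequences of its children and produces every
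  second value. More precisely, it holds at most one pending value per child. In
  a \emph{step}, it asks each child without a pending value for its next value,
  and then removes the smallest of the three pending values. To produce a value,
  it makes two steps and returns the value removed in the second.
\end{itemize}
We ask the root for $N_0=\lceil t/2^h\rceil$ values, and then select and report
the $k$ nearest sites in $U=\bigcup_iU_i$.

\subparagraph{Correctness.}
Let $\tau$ be the last value produced by the root. We claim that
\begin{enumerate}
\item[(a)] the last value produced by any node is at least $\tau$, and
\item[(b)] the nodes at depth $j$ together produce at least $2^jN_0$ values that
  are at most $\tau$.
\end{enumerate}
Both statements hold at the root, and we proceed downwards. The last value of an
internal node is the minimum of the last values of its three children, which
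gives~(a). For each value at most $\tau$ that an internal node produces, it
removes two values at most $\tau$ produced by its children, which gives~(b).

By (a), applied to the leaves, $U$ contains every site at distance less than
$\tau$. If $\tau=\infty$ we are done. Otherwise, suppose that leaf $i$ produced
$y_i\ge1$ values that are at most $\tau$. Then $d_i(y_is)\le\tau$, and the last
query of this leaf asked for at least $y_is$ sites. So $U_i$ contains at least
$y_is$ sites within distance $\tau$. By~(b), $U$ contains at least
$2^hN_0s\ge ts\ge k$ such sites. All sites outside $U$ have distance at least
$\tau$, so the answer is correct.

\subparagraph{Analysis of the query time.}
Let $N_j$ be the number of values produced by the $3^j$ nodes at depth $j$.
Every node produces at least one value. An internal node that produces $x$
values receives exactly $2x+2$: it removes $2x$, and two remain pending. Hence
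$N_{j+1}=2N_j+2\cdot3^j$, and so
\[
  N_j \;=\; 2^j(N_0-2)+2\cdot 3^j \;\le\; 2^{j-h}\,t+2\cdot3^j .
\]
It follows that $N_h\le3t$ and $\sum_jN_j\le5t$. In particular, the internal
nodes take $O(t)$ time in total.

A leaf that produces $x$ values makes at most $x$ queries. Their sizes are
$s,2s,\dots,2^{\lceil\log x\rceil}s$, which sum to less than $4xs$. So there are
at most $3t$ queries, of total size at most $12ts\le12(k+t)$. The queries, the
distance evaluations, and the final selection take
$O(Q(n)t+(k+t)E)=O(Q(n)t+kE)$ time.
\end{proof}

The algorithm only compares distances, so it applies equally to finding the $k$
lowest of arbitrary functions.

\section{An insertion-only data structure}\label{sec:insert}

As observed in~\cite{dBS}, Theorem~\ref{thm:query} combines directly with the
logarithmic method~\cite{BS}.

\begin{corollary}
Suppose that a static $k$-NN data structure has size $O(C(n))$, construction
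time $O(P(n))$, and query time $O(Q(n)+k)$, where $C(n)/n$, $P(n)/n$, and $Q(n)$
are non-decreasing and $E=O(1)$. Then there is an insertion-only data structure
of size $O(C(n))$ with $O(Q(n)\log n+k)$ query time and $O((P(n)/n)\log n)$
amortized insertion time.
\end{corollary}

\begin{proof}
Keep one static structure on $2^i$ sites for each bit $i$ that is set in $n$,
and merge them as in a binary counter. Each site takes part in $O(\log n)$
constructions. Queries use Theorem~\ref{thm:query} with $t=O(\log n)$.
\end{proof}

\section{A fully dynamic data structure}\label{sec:dynamic}

We now allow deletions as well, and prove the following.

\begin{theorem}\label{thm:dynamic}
Fix $\eps>0$. Given a shallow cutting algorithm as in
Section~\ref{sec:cuttings}, with $E=O(Q(n,1))$, a set $F$ of at most $n$
functions can be maintained for $k$-lowest functions queries in
$O(\sigma^2n\log n)$ space, with the following running times:
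\begin{center}
\begin{tabular}{lll}
Query: & $O(Q(n,1)\log n/\log\log n+kE)$ & worst case,\\
Insertion: & $O(\sigma\theta\log^{2+\eps}n/\log\log n)$ & amortized,\\
Deletion: & $O(\sigma^2\theta\log^{4+\eps}n/\log\log n)$ & amortized.
\end{tabular}
\end{center}
If $T(n,k)$ is an expected time, then so are the update times.
\end{theorem}

For $E=O(1)$ this implies the general theorem in~\cite[Section~5]{dBS}. That
theorem has the same query time, space $O(\sigma^2n\log n\log\log n)$, insertion
time $O(\sigma\theta\log^{2+\eps}n)$, and deletion time
$O(\sigma^2(\theta/\log\log n+T(n,n/\log n)/n)\log^{4+\eps}n)$.

Throughout this section, let
\[
  b=\max\{2,\lceil\log^{\eps/4}n\rceil\},\qquad
  t=\lceil\log_b(2n)\rceil,\qquad
  \lambda=\log(bt),\qquad
  D=2c\sigma bt .
\]
Then $t=O(\log n/\log\log n)$ and $t\lambda=O(\log n)$.
Section~\ref{sec:towers} describes $t$ towers, which narrow a query down to $t$
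lists of functions. Section~\ref{sec:snapshots} makes these lists searchable.
Section~\ref{sec:analysis} completes the proof of Theorem~\ref{thm:dynamic}, and
Section~\ref{sec:applications} applies it.

\subsection{A sequence of towers}\label{sec:towers}

To build a \emph{tower} on a nonempty set $A$, let $A_t=A$ and do the following
for $j=t,\dots,1$.
\begin{enumerate}
\item Construct a $b^j$-shallow cutting $\Lambda_j$ of $A_j$.
\item Let $A_{j-1}$ consist of the functions of $A_j$ that occur in at most $D$
  conflict lists of $\Lambda_t,\dots,\Lambda_j$ altogether.
\item For each prism $\nabla\in\Lambda_j$, store its \emph{witness list}
  $W_\nabla$, the intersection of its conflict list with $A_{j-1}$. Each
  function keeps pointers to the witness lists that contain it.
\end{enumerate}
The functions of $A_0$ become \emph{live} in the tower, and those of
$A\setminus A_0$ are \emph{pruned}. Witness lists do not change until the tower
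is discarded. A tower on the empty set stores nothing.

\begin{lemma}\label{lem:prune}
In a tower on a nonempty set $A$, each function occurs in at most $D$ witness
lists, and fewer than $|A|/(2b)$ functions are pruned.
\end{lemma}

\begin{proof}
If $j$ is the smallest index for which $f$ is in a witness list of $\Lambda_j$,
then $f\in A_{j-1}$, which gives the first claim. The conflict lists of the $t$
cuttings have total length at most $tc\sigma|A|=D|A|/(2b)$, and each pruned
function occurs in more than $D$ of them.
\end{proof}

The data structure consists of towers $\T_1,\dots,\T_t$, all initially empty.
Between updates, each function of $F$ is live in exactly one tower, and records
which one. A function may be a witness in towers where it is not live.

\subparagraph{Insertions.}
Number the insertions $x=1,2,\dots$, including the reinsertions caused by
deletions. At insertion $x$, let $i\le t$ be the largest index such that
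$b^{i-1}$ divides $x$. Collect the new function and all functions live in
$\T_1,\dots,\T_i$, and discard these towers. Build $\T_i$ on the collected
functions, build $\T_{i-1}$ on the functions pruned from $\T_i$, and continue in
this way down to $\T_1$.

\begin{lemma}\label{lem:size}
Tower $\T_i$ is always built on at most $2b^i$ functions. In particular, $\T_1$
prunes nothing, so every collected function becomes live in some tower.
\end{lemma}

\begin{proof}
We use induction over the successive tower constructions. For $i=t$ the bound
holds because $n\le b^t$. If $\T_i$ is built on the functions pruned from
$\T_{i+1}$, then by Lemma~\ref{lem:prune} there are at most $b^i$ of them. In the
remaining case, $\T_i$ is the first tower built at an insertion $x$ that is not
divisible by $b^i$. Let $x'\ge0$ be the largest multiple of $b^i$ below $x$.
Just after insertion $x'$, at most $b^i$ functions were live in
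$\T_1,\dots,\T_i$, namely those pruned from $\T_{i+1}$, or none if $x'=0$. Only
$x-x'<b^i$ functions have been added to them since. Finally, by
Lemma~\ref{lem:prune}, a tower on at most $2b$ functions prunes none.
\end{proof}

\subparagraph{Deletions.}
To delete $f$, we first \emph{retire} it from the tower in which it is live,
meaning that it stops being live there. Each prism $\nabla$ has a \emph{deletion
counter}, initially zero, which we increment if $f\in W_\nabla$. We do this in
all towers. When the counter of a prism $\nabla\in\Lambda_j$ reaches
$\lceil b^{j-1}/2\rceil$, we \emph{purge} $\nabla$: every function of $W_\nabla$
that is live in the tower of $\nabla$ is retired and set aside. After all
counters have been processed, we reinsert the functions that were set aside.
These moves do not affect any deletion counter of a surviving tower. A function
that the user deletes and later inserts again is treated as a new function.

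The purpose of purging is that a live function cannot become part of an answer
while it is missing from the list that the query inspects.

\begin{lemma}\label{lem:cover}
Let $1\le j\le t$ and $2k\le b^j$. Suppose that $f$ has level less than $k$ in
the current set $F$ at $q$. Then, in the tower where $f$ is live, $f$ is in the
witness list of the prism of $\Lambda_j$ over $q$.
\end{lemma}

\begin{proof}
In this tower, let $\nabla_i$ be the prism of $\Lambda_i$ over $q$, and let
$\ell_i$ be the level of $f$ in $A_i$ at $q$. Here $A_i$ is the set from the
construction, including the functions deleted since. As $f\in A_0$, by~(C) it
suffices to show that $\ell_j\le b^j$. We prove $\ell_i\le b^i$ for
$i=t,\dots,j$, starting from $\ell_t\le n\le b^t$.

Let $i>j$ and $\ell_i\le b^i$. Then $f$ and the $\ell_{i-1}$ functions of
$A_{i-1}$ strictly below it at $q$ all have level at most $b^i$ in $A_i$. By~(C)
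they all lie in $W_{\nabla_i}$. Since $f$ is still live, $\nabla_i$ has not been
purged, so fewer than $b^{i-1}/2$ of these $\ell_{i-1}$ functions have been
deleted. The others belong to $F$, so there are fewer than $k\le b^{i-1}/2$ of
them. Hence $\ell_{i-1}\le b^{i-1}$.
\end{proof}

\subsection{A static data structure for each prism}\label{sec:snapshots}

Let $g_j=\lceil b^{j-1}/t\rceil$. A \emph{snapshot} of a prism
$\nabla\in\Lambda_j$ is the set $R_\nabla$ of functions of $W_\nabla$ that are
live in its tower at the moment the snapshot is taken. With it we store a
$2^ag_j$-shallow cutting of $R_\nabla$ for $a=0,1,\dots$, ending with the first
trivial cutting.

\begin{lemma}\label{lem:snapshot}
A snapshot of $\nabla\in\Lambda_j$ takes $O(1+\theta\lambda|W_\nabla|)$ time to
build and uses $O(1+\sigma\lambda|W_\nabla|)$ space. It reports the $k'$ lowest
functions of $R_\nabla$ at a query point in $O(Q(n,1)+g_jE+k'E)$ time.
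\end{lemma}

\begin{proof}
Since $|R_\nabla|\le cb^j\le cbt\,g_j$, there are $O(\lambda)$ cuttings. For a
query, take the first cutting with $2^ag_j\ge k'$, or the trivial one if there
is none, and locate the prism over the query point. Its conflict list has length
$O(g_j+k')$, and by~(C) it contains all functions of level less than $k'$ in
$R_\nabla$. Select the $k'$ lowest functions from this list.
\end{proof}

We take a snapshot of every prism when its tower is built. An entry of
$R_\nabla$ is \emph{stale} once it has been retired from that tower. Stale
entries stay where they are, and we only count them. When this \emph{stale
counter} reaches $g_j$, we take a new snapshot and reset the counter. A tower
gains no live functions after its construction, so the following invariant
holds.
\begin{quote}
(I)\quad $R_\nabla$ consists of all functions of $W_\nabla$ that are live in its
tower, and fewer than $b^{j-1}/t$ stale entries.
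\end{quote}

\subsection{Analysis of the running times}\label{sec:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
It remains to describe the queries and to add up the costs.

\subparagraph{Queries.}
Given $q$ and $1\le k\le n$, choose $j$ with $b^{j-1}<2k\le b^j$, so that
$1\le j\le t$. In each tower, locate the prism of $\Lambda_j$ over $q$. Use
Theorem~\ref{thm:query} to find the $3k$ lowest entries in the snapshots of
these prisms, treating entries of different snapshots as distinct. Discard the
stale entries, and report the $k$ lowest of the rest.

The entries of these snapshots that are not stale are distinct functions of $F$.
By Lemma~\ref{lem:cover} and~(I), they include every function of level less than
$k$ in $F$ at $q$. By~(I), the snapshots have fewer than $b^{j-1}<2k$ stale
entries in total. So the $3k$ lowest entries include $k$ lowest entries that are
not stale (or all of these, if there are fewer), and the answer is correct. By
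Lemma~\ref{lem:snapshot} and Theorem~\ref{thm:query}, the query takes time
\[
  O\bigl(t\,(Q(n,1)+g_jE)+kE\bigr)=O\bigl(t\,Q(n,1)+kE\bigr),
\]
because $tg_j<2k+t$ and $E=O(Q(n,1))$.

\subparagraph{Update time.}
A tower on $A$ has $O(t\sigma|A|)$ prisms and list entries. By
Lemma~\ref{lem:snapshot}, building it with its snapshots takes
$O(\sigma\theta t\lambda|A|)$ time. Tower $\T_i$ is built once every $b^{i-1}$
insertions, on at most $2b^i$ functions. Summing over the $t$ towers, the
amortized insertion time is
\[
  O(\sigma\theta\,bt^2\lambda)=O(\sigma\theta\log^{2+\eps}n/\log\log n).
\]

Retiring a function increments at most $D$ stale counters. A new snapshot in
$\Lambda_j$ costs $O(\theta\lambda b^j)$ and follows $g_j\ge b^{j-1}/t$
increments, so it costs $O(\theta\,bt\lambda)$ per increment. Retiring a function
and reinserting it therefore takes $O(\sigma\theta\,b^2t^2\lambda)$ amortized
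time.

A deletion increments at most $tD$ deletion counters. A prism of $\Lambda_j$ is
purged at most once, after at least $b^{j-1}/2$ increments, and its witness list
has length at most $cb^j$. So a deletion causes amortized
$O(b\cdot tD)=O(\sigma b^2t^2)$ functions to be inspected, retired, and
reinserted. The amortized deletion time is
\[
  O(\sigma^2\theta\,b^4t^4\lambda)=O(\sigma^2\theta\log^{4+\eps}n/\log\log n).
\]
These counts hold whichever cuttings are returned, so the same bounds hold in
expectation when $T(n,k)$ is an expected time.

\subparagraph{Space usage.}
By Lemma~\ref{lem:snapshot}, a tower on $A$ uses
$O(\sigma^2t\lambda|A|)=O(\sigma^2|A|\log n)$ space. By Lemma~\ref{lem:size} and
$b^{t-1}<2n$, the sets on which the towers were built have total size at most
$n+\sum_{i<t}2b^i<9n$.
\end{proof}

To make the bounds depend on the current size of $F$, we keep $n$ between $|F|$
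and $4|F|$. When an update would violate this, we set $n=2|F|$ and insert all
functions into a new structure. This adds $O(1)$ amortized insertions per
update.

\subsection{Applications}\label{sec:applications}

We now substitute the same shallow cutting algorithms as in~\cite{dBS}.

\subparagraph{Points in the plane.}
The lifting map turns Euclidean $k$-NN queries into $k$-lowest planes queries.
For $n$ planes, Chan and Tsakalidis~\cite{CT} construct a vertical $k$-shallow
cutting of size $O(n/k)$, with its conflict lists, in $O(n\log n)$ deterministic
time. Liu~\cite{Liu} obtains the same size in $O(n\log n)$ expected time for
\emph{general} distance functions, meaning functions of constant description
complexity whose lower envelopes have linear complexity. In both cases a prism
is found by planar point location in $O(\log n)$ time. Thus
Theorem~\ref{thm:dynamic} applies with $\sigma=O(1)$, $\theta=O(\log n)$,
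$Q(n,1)=O(\log n)$, and $E=O(1)$.

\subparagraph{Points in a simple polygon.}
Let $\Poly$ be a simple polygon with $m$ vertices. With $O(m)$ space, geodesic
distances can be evaluated in $E=O(\log m)$ time~\cite{GH}. Consider $n$ sites on
one side of a diagonal, with their distance functions restricted to the other
side. For these functions, Agarwal, Arge, and Staals~\cite[Theorem~23]{AAS}
construct an implicitly represented $k$-shallow cutting of size
$O((n/k)\log^2n)$ in expected time
\[
  O\bigl((n/k)\log^3n\,(\log n+\log^2m)+n\log^2m+n\log^3n\log m\bigr),
\]
in which a prism is located in $O(\log n\log m)$ time. Thus
Theorem~\ref{thm:dynamic} applies with $\sigma=O(\log^2n)$,
$\theta=O(\log^4n+\log^3n\log^2m)$, and $Q(n,1)=O(\log n\log m)$.

As in~\cite{AAS,dBS}, we split $\Poly$ recursively by diagonals into balanced
parts, which gives a hierarchy of depth $O(\log m)$ whose leaves are triangles.
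For each split we keep two instances of Theorem~\ref{thm:dynamic}, each holding
the sites of one part and serving queries from the other. For each triangle we
keep its sites in a Euclidean instance. Every site lies in $O(\log m)$ instances,
which multiplies the space and the update times by $O(\log m)$. The path to the
triangle containing $q$ gives $O(\log m)$ instances that serve $q$ and whose
sites partition $S$. We query them together with Theorem~\ref{thm:query}.

Altogether we obtain the following, where every bound matches or improves the
corresponding bound in the concluding theorem of~\cite{dBS}.

\begin{theorem}
For every fixed $\eps>0$, there are fully dynamic $k$-NN data structures for $n$
sites with the bounds below. Query times are worst case and update times are
amortized. The Euclidean data structure is deterministic; in the other cases the
update times are expected.
\begin{center}
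\renewcommand{\arraystretch}{1.8}
\begin{tabular}{lll}
 & Euclidean and general & Geodesic in $\Poly$\\
\midrule
Query & $O\Bigl(\frac{\log^2n}{\log\log n}+k\Bigr)$
      & $O\Bigl(\frac{\log^2n\log^2m}{\log\log n}+k\log m\Bigr)$\\
Insertion & $O\Bigl(\frac{\log^{3+\eps}n}{\log\log n}\Bigr)$
      & $O\Bigl(\frac{\log^{8+\eps}n\log m+\log^{7+\eps}n\log^3m}{\log\log n}\Bigr)$\\
Deletion & $O\Bigl(\frac{\log^{5+\eps}n}{\log\log n}\Bigr)$
      & $O\Bigl(\frac{\log^{12+\eps}n\log m+\log^{11+\eps}n\log^3m}{\log\log n}\Bigr)$\\
Space & $O(n\log n)$ & $O(n\log^5n\log m+m)$
\end{tabular}
\end{center}
\end{theorem}

\end{document}
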